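\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Sharp bounds in Jin's sumset theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be subsets of an amenable group with upper Banach densities $\alpha,\beta\in(0,1)$. Di Nasso and Lupini proved that $1/(\alpha\beta)$ translates of $AB$ suffice to cover a thick set, and asked whether this is optimal. We determine the optimal number exactly. It is $\lceil\log\beta/\log(1-\alpha)\rceil$, except that it is $2$ when $\alpha=1-\beta$ is rational. In the integers the answer is different. For $\beta\le\alpha\le1/2$ it has order $\alpha^{-1}(1+\log(\alpha/\beta))$, and we find its asymptotic value as $\alpha/\beta\to\infty$. For comparable densities this removes the logarithm from Shkredov's covering bound in cyclic groups and vector spaces. We also show that $AB$ is piecewise Bohr in every amenable group, countable or not.
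\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete amenable group of any cardinality. A nonempty finite set $L\subseteq G$ is \emph{$(H,\varepsilon)$-invariant} if $|hL\triangle L|<\varepsilon|L|$ for all $h\in H$. The \emph{upper Banach density} $d(A)$ is the supremum of those $\gamma$ such that, for every finite $H$ and every $\varepsilon>0$, some $(H,\varepsilon)$-invariant $L$ has $|A\cap L|\ge\gamma|L|$. A set is \emph{thick} if it contains a right translate of every finite set. For $S\subseteq G$ and $0<\alpha,\beta<1$ put
\begin{align*}
\cov(S)&=\min\{|F| : F\subseteq G \text{ finite},\ FS\text{ thick}\},\\
K_G(\alpha,\beta)&=\sup\{\cov(AB): A,B\subseteq G,\ d(A)\ge\alpha,\ d(B)\ge\beta\}.
\end{align*}
If $G$ is finite, then $d(A)=|A|/|G|$, and $\cov(S)$ is the least number of translates of $S$ that cover $G$. Throughout we write
\[
\lambda(x)=-\log(1-x),\qquad\text{so that}\qquad x\le\lambda(x)\le \frac{x}{1-x}\quad(0<x<1).
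\]

\subsection*{Previous results}
Jin \cite{J} proved that $\cov(A+B)$ is finite when $A,B\subseteq\Z$ have positive upper Banach density. Bergelson, Furstenberg and Weiss \cite{BFW} showed that $A+B$ is in fact piecewise Bohr. Beiglb\"ock, Bergelson and Fish \cite{BBF} extended both results to countable amenable groups; see \cite{BF} for further extensions. Di Nasso \cite{D} for $\Z$, and Di Nasso and Lupini \cite{DL} for every amenable group, proved
\begin{equation}\label{DL}
K_G(\alpha,\beta)\le\frac1{\alpha\beta}.
\end{equation}
Whether this is optimal is asked in \cite[\S5]{DL}. As far as I know, \eqref{DL} is the best bound in the literature for infinite groups, including $\Z$.

For \emph{finite abelian} groups, Shkredov \cite{S} proved
\begin{equation}\label{Sh}
K_G(\alpha,\beta)\le\frac1\alpha\log\frac1\beta+1 .
\end{equation}
More precisely, an inequality of Schoen and Shkredov \cite{SS}, recalled in \cite[\S3]{S}, shows that in such groups $k$ translates suffice when $(1-\alpha)^k<\beta$.

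\subsection*{New results}
The first theorem answers the question of Di Nasso and Lupini for every pair of densities.

\begin{mainthm}\label{A}
For $0<\alpha,\beta<1$ let
\[
\kappa(\alpha,\beta)=
\begin{cases}
2&\text{if $\alpha+\beta=1$ and $\alpha$ is rational},\\[3pt]
\left\lceil\dfrac{\log\beta}{\log(1-\alpha)}\right\rceil&\text{otherwise}.
\end{cases}
\]
Then $K_G(\alpha,\beta)\le\kappa(\alpha,\beta)$ for every amenable group $G$. Equality holds for all $\alpha,\beta$ in the countable, locally finite group $\Gamma=\bigoplus_{n\ge1}S_n$.
\end{mainthm}

For example, when $\alpha=\beta=1/100$ the bound \eqref{DL} is $10000$, and the optimal value is $459$.

The extremal examples are noncommutative. Our second theorem shows that in Jin's original setting one can do better than both Theorem \ref{A} and \eqref{Sh}. In an abelian group $K_G$ is symmetric, so we may assume $\beta\le\alpha$. Put
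\[
\Lambda(\alpha,\beta)=\frac{\log(\alpha/\beta)}{\lambda(\alpha)}.
\]

\begin{mainthm}\label{B}
Let $0<\varepsilon<1$ and $0<\beta\le\alpha<1$.
\begin{enumerate}
\item[(i)] Let $s\ge0$ be an integer and let $G$ be an abelian group. Suppose that either
\begin{enumerate}
\item[(a)] $[G:qG]\le q^s$ for all integers $q\ge1$, or
\item[(b)] $pG=0$ for some prime $p$ (in which case put $s=0$).
\end{enumerate}
Then
\[
K_G(\alpha,\beta)\le(1+\varepsilon)\Lambda(\alpha,\beta)+\frac{C(s,\varepsilon)}\alpha .
\]
\item[(ii)] For $G=\Z$, and for $G=\Z/N\Z$ with $N=\lfloor1/\beta\rfloor$,
\[
K_G(\alpha,\beta)\ge(1-\varepsilon)\Lambda(\alpha,\beta)-\frac{C(\varepsilon)}\alpha .
\]
\end{enumerate}
The constants depend only on the indicated parameters.
\end{mainthm}

Part (i) applies to every abelian group generated by $s$ elements. With $s=0$ it applies to every vector space over any field.

\begin{corollary}\label{cor}
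For $0<\beta\le\alpha\le1/2$ we have, with absolute implied constants,
\[
K_\Z(\alpha,\beta)\asymp\frac{1+\log(\alpha/\beta)}{\alpha}.
\]
Moreover $K_\Z(\alpha,\beta)\sim\Lambda(\alpha,\beta)$ as $\alpha/\beta\to\infty$, uniformly in this range.
\end{corollary}

\begin{proof}
Here $\alpha\le\lambda(\alpha)\le2\alpha$, so Theorem \ref{B} gives the upper bound and the asymptotic formula. The sets $A=B=\lfloor1/\alpha\rfloor\Z$ show that $K_\Z\ge1/(2\alpha)$. A suitable convex combination of this with $K_\Z\ge\Lambda/2-C(1/2)/\alpha$ gives the lower bound.
\end{proof}

In particular $K_\Z(\alpha,\alpha)\asymp1/\alpha$, whereas \eqref{DL} gives $1/\alpha^2$. Thus a sum of two unrelated sets of density $\alpha$ covers as efficiently, up to a constant, as Ruzsa's covering lemma guarantees for a difference set $A-A$.

The bound \eqref{Sh} is described as tight in \cite{S}. Theorem \ref{B} shows that over cyclic groups it does have the right order when, for instance, $\beta\le\alpha^2\le1/4$. When $\alpha\asymp\beta$ it is too large by a factor of order $\log(1/\alpha)$.

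Our method also removes the countability assumption from the full theorem of \cite{BBF}. Conant \cite[\S4.3]{C} records this as an open question.

\begin{mainthm}\label{C}
If $G$ is any amenable group and $d(A),d(B)>0$, then $AB$ is piecewise Bohr. That is, $AB\supseteq\tau^{-1}(O)\cap T$, where $\tau\colon G\to bG$ is the Bohr compactification, $O\subseteq bG$ is nonempty and open, and $T$ is thick.
\end{mainthm}

\subsection*{Methods and scope}
Section \ref{s:corr} models $A$ and $B$ in a single ergodic system. This is a Furstenberg-type correspondence in the spirit of \cite{BBF,BF}, arranged so that no pointwise ergodic theorem is needed. The classical greedy covering argument then applies. Theorem \ref{A} needs in addition an analysis of the case $(1-\alpha)^k=\beta$ and a construction in symmetric groups.

The main idea for Theorem \ref{B}(i) is to enlarge $A$ and $B$ simultaneously by two random progressions with the same generators. Both densities grow by a factor of order $1/\alpha$. Because progressions have small sumsets, this factor is paid only once. Theorem \ref{B}(ii) is a uniform version of the random constructions of Newman \cite{N} and of Bollob\'as, Janson and Riordan \cite{BJR}.

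I do not know whether Theorem \ref{B}(i) holds for all abelian groups with a constant independent of the group. The variant of \eqref{DL} in \cite{DL} in which $F$ must lie in a prescribed set is not considered here.

\subsection*{Two elementary facts}
Following \cite{DL}, write $S\lhd S'$ if every finite subset of $S$ has a right translate inside $S'$. This relation is transitive and implies $FS\lhd FS'$. Also $S$ is thick if and only if $G\lhd S$. Hence
\begin{equation}\label{mono}
S\lhd S'\quad\Longrightarrow\quad\cov(S')\le\cov(S).
\end{equation}
Next let $\pi\colon G\to\bar G$ be a homomorphism onto a finite group. Then $d(\pi^{-1}S)=|S|/|\bar G|$ for $S\subseteq\bar G$, and $\pi^{-1}S$ is thick only if $S=\bar G$. Hence
\begin{equation}\label{quot}
K_G(\alpha,\beta)\ge K_{\bar G}(\alpha,\beta).
\end{equation}

\section{An ergodic model for a product set}\label{s:corr}

An \emph{ergodic system} is a probability space $(X,\mu)$ with a measure-preserving action of $G$ such that the only invariant vectors in $L^2(\mu)$ are the constants. For measurable $a,b\subseteq X$ and finite $F\subseteq G$ put
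\[
Fa=\bigcup_{f\in F}fa,\qquad R(a,b)=\{g\in G:\mu(a\cap gb)>0\}.
\]

Let $M$ be any left-invariant mean on $G$. In a unitary representation of $G$, let $\Pi$ be the orthogonal projection onto the invariant vectors. The mean ergodic theorem states that
\begin{equation}\label{met}
M_g\langle gu,v\rangle=\langle\Pi u,v\rangle .
\end{equation}
Indeed, the left side equals $\langle w,v\rangle$ for a vector $w$ independent of $v$. This vector is invariant because $M$ is left-invariant, and $\langle w,v\rangle=\langle u,v\rangle$ for invariant $v$. In particular, in an ergodic system,
\begin{equation}\label{mean}
M_g\,\mu(a\cap gb)=\mu(a)\mu(b).
\end{equation}
Note also that a set $T$ with $M(1_T)=1$ is thick, since $\bigcap_{h\in H}h^{-1}T$ has mean $1$ for every finite $H$.

\begin{proposition}\label{corr}
For all $A,B\subseteq G$ there are an ergodic system $(X,\mu)$ and measurable sets $a,b\subseteq X$ with
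\[
\mu(a)=d(A),\qquad\mu(b)\ge d(B),\qquad R(a,b)\lhd AB .
\]
\end{proposition}

\begin{proof}
Let
\[
X=\{(U,V)\in2^G\times2^G: U\lhd A,\ UV^{-1}\lhd AB\}.
\]
A failure of either condition is witnessed by finitely many elements of $U$ and $V$. So $X$ is closed in the product topology, hence compact. The group acts on $X$ by $g(U,V)=(Ug^{-1},Vg^{-1})$, and this action does not change $UV^{-1}$. Define clopen sets
\[
a=\{(U,V)\in X:1\in U\},\qquad b=\{(U,V)\in X:1\in V\}.
\]
Then $g(U,V)\in a$ if and only if $g\in U$, and $g(U,V)\in b$ if and only if $g\in V$. Let $\mathcal M$ be the weak$^*$ compact convex set of invariant Radon probability measures on $X$.

\emph{Step 1: every $\nu\in\mathcal M$ has $\nu(a)\le d(A)$.}
Let $L$ be $(H,\varepsilon)$-invariant. Since $\int|U\cap L|\,d\nu=\nu(a)|L|$, some $(U,V)\in X$ has $|U\cap L|\ge\nu(a)|L|$. As $U\lhd A$, there is $x\in G$ with $|A\cap Lx|\ge\nu(a)|L|$. The set $Lx$ is again $(H,\varepsilon)$-invariant, which proves the claim.

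\emph{Step 2: some $\nu\in\mathcal M$ has $\nu(a)\ge d(A)$ and $\nu(b)\ge d(B)$.}
Given $H$ and $\varepsilon$, choose an $(H,\varepsilon)$-invariant $L$ with $|A\cap L|\ge(d(A)-\varepsilon)|L|$. Then choose an $(L^{-1},\varepsilon)$-invariant $L'$ with $|B\cap L'|\ge(d(B)-\varepsilon)|L'|$. Averaging as in \cite{DL},
\[
\sum_{t\in L'}|L\cap tB^{-1}|=\sum_{g\in L}|g^{-1}L'\cap B|\ge(d(B)-2\varepsilon)|L||L'| .
\]
So some $t$ has $|L\cap tB^{-1}|\ge(d(B)-2\varepsilon)|L|$. The point $z=(A,tB^{-1})$ lies in $X$, because $A(tB^{-1})^{-1}=ABt^{-1}$.

The measure $|L|^{-1}\sum_{g\in L}\delta_{gz}$ gives mass at least $d(A)-\varepsilon$ to $a$ and at least $d(B)-2\varepsilon$ to $b$. Each $h\in H$ moves it by less than $\varepsilon$ in norm. Take for $\nu$ a cluster point of this net of measures, indexed by $(H,\varepsilon)$.

\emph{Step 3: ergodicity.}
By Steps 1 and 2, the set $\{\nu\in\mathcal M:\nu(a)=d(A)\}$ is a nonempty closed face of $\mathcal M$. The measures maximizing $\nu(b)$ on it form a further nonempty closed face. By the Krein--Milman theorem, that face contains an extreme point $\mu$ of $\mathcal M$. We have $\mu(a)=d(A)$ and $\mu(b)\ge d(B)$.

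A nonconstant real invariant vector in $L^2(\mu)$ would have a superlevel set $e$ with $0<\mu(e)<1$ and $\mu(ge\triangle e)=0$ for all $g$. Conditioning on $e$ and on its complement would then contradict extremality. So the system is ergodic.

\emph{Step 4: $R(a,b)\lhd AB$.}
For $g\in G$, the set $O_g=\{(U,V)\in X:g\in UV^{-1}\}$ is open and invariant. It contains $a\cap gb$, since points of $a\cap gb$ satisfy $1\in U$ and $g^{-1}\in V$. Thus $\mu(O_g)=1$ for each $g\in R(a,b)$. If $H\subseteq R(a,b)$ is finite, choose $(U,V)\in\bigcap_{g\in H}O_g$. Then $H\subseteq UV^{-1}\lhd AB$.
\end{proof}

\begin{lemma}[Greedy covering]\label{greedy}
Let $a,b,e$ be measurable sets in an ergodic system, with $\mu(a)\ge\alpha$, and let $j\ge0$ be an integer.
\begin{enumerate}
\item[(i)] $\inf_{|F|\le j}\mu(e\setminus Fa)\le(1-\alpha)^j\mu(e)$.
\item[(ii)] If $F$ is finite and $\mu(X\setminus Fa)<\mu(b)$, then $FR(a,b)=G$.
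\item[(iii)] If $(1-\alpha)^j<\mu(b)$, then $FR(a,b)=G$ for some $F$ with $|F|\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mean}, $M_g\,\mu(e\setminus ga)\le(1-\alpha)\mu(e)$, and (i) follows by induction. Under the hypothesis of (ii), every $gb$ meets some $fa$ with $f\in F$ in positive measure. This means that $f^{-1}g\in R(a,b)$. Part (iii) follows from (i) and (ii).
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection*{The upper bound}
By Proposition \ref{corr} and \eqref{mono}, it suffices to prove $\cov(R)\le\kappa(\alpha,\beta)$ for $R=R(a,b)$ in an ergodic system with $\mu(a)\ge\alpha$ and $\mu(b)\ge\beta$.

Let $k=\lceil\log\beta/\log(1-\alpha)\rceil\ge1$, so that $(1-\alpha)^k\le\beta$. If $(1-\mu(a))^k<\mu(b)$, Lemma \ref{greedy}(iii) gives $\cov(R)\le k\le\kappa(\alpha,\beta)$. We may therefore assume
\[
\mu(a)=\alpha,\qquad\mu(b)=\beta=(1-\alpha)^k .
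\]

\emph{Case 1: $k\ge2$, and $\mu(a\cap ga)<\alpha^2$ for some $g$.}
The set $e=X\setminus(a\cup ga)$ has measure strictly less than $(1-\alpha)^2$. Apply Lemma \ref{greedy}(i) to $e$ with $j=k-2$, and adjoin $1$ and $g$ to the resulting set. This gives $F$ with $|F|\le k$ and $\mu(X\setminus Fa)<\beta$. Hence $FR=G$.

\emph{Case 2: $k\ge2$, and $\mu(a\cap ga)\ge\alpha^2$ for all $g$.}
Put $u=1_a-\alpha$. The function $g\mapsto\langle gu,u\rangle=\mu(a\cap ga)-\alpha^2$ takes values in $[0,1]$ and has mean zero. So its square has mean zero. By \eqref{met} in $L^2(\mu)\otimes L^2(\mu)$, this says that $\Pi(u\otimes u)=0$. Using \eqref{met} again,
\[
M_g\bigl(\mu(a\cap gb)-\alpha\beta\bigr)^2=M_g\langle g1_b,u\rangle^2=\langle1_b\otimes1_b,\Pi(u\otimes u)\rangle=0 .
\]
The function averaged on the left equals $(\alpha\beta)^2$ outside $R$. Hence $M(1_R)=1$, and $R$ is thick.

\emph{Case 3: $k=1$.}
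Now $\beta=1-\alpha>(1-\alpha)^2$, so $\cov(R)\le2$ by Lemma \ref{greedy}(iii). It remains to show that if $R$ is not thick, then $\alpha$ is rational.

If $R$ is not thick, there is a finite $H$ such that for every $x\in G$ some $h\in H$ has $hx\notin R$. Since $\mu(a)+\mu(b)=1$, this forces $hxb=X\setminus a$ modulo null sets. So, modulo null sets, every translate $xb$ is one of the finitely many sets $h^{-1}(X\setminus a)$.

The translates of $b$ therefore generate a finite invariant subalgebra of the measure algebra. By ergodicity, $G$ permutes its atoms transitively, so they all have the same measure. As $b$ is a union of atoms, $\beta$ is rational, and so is $\alpha$.

\subsection*{The lower bound}
By \eqref{quot}, it suffices to find examples in symmetric groups. Permutations are composed from right to left. For positive integers $j,m,n$ with $j+m\le n$, put
\[
A=\{x\in S_n:x^{-1}(1)\le m\},\qquad B=\{y\in S_n:y(1),\dots,y(j)>m\}.
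\]
Their densities are
\[
d(A)=\frac mn,\qquad d(B)=\prod_{i=0}^{j-1}\frac{n-m-i}{n-i}.
\]
If $x\in A$, $y\in B$ and $i\le j$, then $y(i)\ne x^{-1}(1)$, so $xy(i)\ne1$. Consequently every $g\in fAB$ satisfies
\[
f(1)\notin\{g(1),\dots,g(j)\}.
\]
Given $F$ with $|F|\le j$, choose a permutation $g$ with $\{g(1),\dots,g(j)\}\supseteq\{f(1):f\in F\}$. Then $g\notin FAB$. Thus $\cov(AB)\ge j+1$.

If $\kappa(\alpha,\beta)=1$ there is nothing to prove. If $\alpha=1-\beta$ is rational, take $j=1$ and $m/n=\alpha$. Otherwise take $j=\kappa(\alpha,\beta)-1$, so that $(1-\alpha)^j>\beta$, and take $m=\lceil\alpha n\rceil$. Then $d(A)\ge\alpha$, and $d(B)\to(1-\alpha)^j$ as $n\to\infty$. So $d(B)\ge\beta$ for large $n$. \qed

\medskip
The extremal sets in $\Gamma$ can be given densities exactly $\alpha$ and $\beta$. Indeed, $\Gamma$ has arbitrarily large finite quotients. So a set pulled back from a finite quotient has subsets of every smaller density, obtained by squeezing between an increasing and a decreasing sequence of such pullbacks. Passing to subsets cannot decrease $\cov(AB)$.

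\section{Proof of Theorem \ref{B}(i)}

In this section $G$ is written additively and satisfies (a) or (b). We denote the action of $g$ by $T_g$, and put $T_Pa=\bigcup_{g\in P}T_ga$. Let $D=2^{s+5}$.

\begin{lemma}[Simultaneous expansion]\label{expand}
For $0<\delta<1$ there is $c=c(s,\delta)>0$ with the following property. Let $Z\ge1$ be real, and let $a,b$ have positive measure in an ergodic system. Then there are finite sets $P,P'\subseteq G$ and integers $m,m'$ such that
\[
cZ\le m'\le m\le Z,\qquad|P-P'|\le(1+\delta)m,
\]
\[
\mu(T_Pa)\ge\frac{m\mu(a)}{1+Dm\mu(a)},\qquad
\mu(T_{P'}b)\ge\frac{m'\mu(b)}{1+Dm'\mu(b)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two boxes.}
We define a group $W$, sets $Q,Q'\subseteq W$ of sizes $m,m'$, and a weight $w$ on $W\setminus\{0\}$.

In case (a), let $r=s+2$, $W=\Z^r$ and $w(n)=\gcd(n_1,\dots,n_r)^s$. Put
\[
\eta=(1+\delta)^{1/r}-1,\qquad\ell=\lfloor Z^{1/r}\rfloor,\qquad\ell'=\lceil\eta\ell\rceil,
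\]
and let $Q=\{0,\dots,\ell-1\}^r$ and $Q'=\{0,\dots,\ell'-1\}^r$. Then
\[
(\eta/2)^rZ\le m'\le m\le Z,\qquad|Q-Q'|=(\ell+\ell'-1)^r\le(1+\delta)m .
\]

In case (b), choose $r\ge1$ with $p^{r-1}\le Z<p^r$, and let $W=\mathbb F_p^r$ and $w=1$. Put $\ell=\lfloor Z/p^{r-1}\rfloor$ and $\ell'=\lceil\delta\ell\rceil$. Let $Q=\mathbb F_p^{r-1}\times\{0,\dots,\ell-1\}$ and $Q'=\mathbb F_p^{r-1}\times\{0,\dots,\ell'-1\}$. Then
\[
\delta Z/2\le m'\le m\le Z,\qquad|Q-Q'|\le p^{r-1}(\ell+\ell'-1)\le(1+\delta)m .
\]

In both cases
\begin{equation}\label{gcd}
\sum_{\substack{n,n'\in Q\\ n\ne n'}}w(n-n')\le2^{s+3}|Q|^2,
\end{equation}
and likewise for $Q'$. This is trivial in case (b). In case (a), the gcd of the coordinates of $n-n'$ is some $q$ with $1\le q<\ell$. The number of pairs with $n\equiv n'\pmod q$ is at most $\ell^r(2\ell/q)^r$. So the sum is at most
\[
2^r\ell^{2r}\sum_{q\ge1}q^{s-r}\le2^{s+3}\ell^{2r}.
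\]
The same computation applies with $\ell'$ in place of $\ell$.

\emph{Step 2: averaging over homomorphisms.}
For $v\in G^r$ define a homomorphism $\phi_v\colon W\to G$ by $\phi_v(n)=\sum_in_iv_i$. Let $\widetilde M$ be an invariant mean on $G^r$. We claim that, for $n\ne0$ and every measurable $e$,
\begin{equation}\label{pair}
\widetilde M_v\,\mu(e\cap T_{\phi_v(n)}e)\le w(n)\mu(e)^2 .
\end{equation}

The map $v\mapsto\phi_v(n)$ is a homomorphism $G^r\to G$. Its image $G_n$ is $\gcd(n_1,\dots,n_r)G$ in case (a), and is $G$ in case (b). So $G_n$ has index $j\le w(n)$. Let $t_1=0,t_2,\dots,t_j$ be coset representatives. For bounded $f$ on $G$, the number $\widetilde M_vf(t+\phi_v(n))$ depends only on the coset $t+G_n$. Hence
\[
f\longmapsto\frac1j\sum_{i=1}^j\widetilde M_v\,f(t_i+\phi_v(n))
\]
is an invariant mean on $G$. By \eqref{mean}, its value at $f(g)=\mu(e\cap T_ge)$ is $\mu(e)^2$. This $f$ is nonnegative, so keeping only the term $i=1$ gives \eqref{pair}.

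\emph{Step 3: choosing $v$.}
Put
\[
\mathcal E_{Q,a}(v)=\frac1{|Q|^2\mu(a)^2}\sum_{\substack{n,n'\in Q\\n\ne n'}}\mu\bigl(T_{\phi_v(n)}a\cap T_{\phi_v(n')}a\bigr),
\]
and define $\mathcal E_{Q',b}$ in the same way. By \eqref{gcd} and \eqref{pair}, the sum $\mathcal E_{Q,a}+\mathcal E_{Q',b}$ has mean at most $2^{s+4}<D$. So there is a single $v$ at which both terms are at most $D$. Let $P=\phi_v(Q)$ and $P'=\phi_v(Q')$. Then $|P-P'|\le|Q-Q'|\le(1+\delta)m$.

The function $f=\sum_{n\in Q}1_{T_{\phi_v(n)}a}$ vanishes outside $T_Pa$ and satisfies
\[
\int f\,d\mu=m\mu(a),\qquad\int f^2\,d\mu\le m\mu(a)+Dm^2\mu(a)^2 .
\]
The Cauchy--Schwarz inequality gives the bound for $\mu(T_Pa)$. The same argument applies to $T_{P'}b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Choose $\delta=\delta(s,\varepsilon)\in(0,1)$ with
\[
\frac{(1+\delta)(1+D\delta)}{1-\delta}\le1+\varepsilon .
\]
If $\alpha>\delta$, then Theorem \ref{A} already gives
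\[
K_G(\alpha,\beta)\le\frac{\log(1/\beta)}{\lambda(\alpha)}+1\le\Lambda(\alpha,\beta)+\frac{\log(1/\delta)+1}{\alpha}.
\]

Suppose that $\alpha\le\delta$, $d(A)\ge\alpha$ and $d(B)\ge\beta$. Take $a,b$ from Proposition \ref{corr}. Apply Lemma \ref{expand} with $Z=\delta/\alpha$, and put $a'=T_Pa$ and $b'=T_{P'}b$. The function $x/(1+Dx)$ is increasing for $x\ge0$, and $m'\beta\le m\alpha\le\delta$. Therefore
\[
\mu(a')\ge\alpha':=\frac{m\alpha}{1+D\delta},\qquad
\mu(b')\ge\beta':=\frac{c\delta}{1+D\delta}\cdot\frac\beta\alpha .
\]
Let $j=\lfloor\log(1/\beta')/\alpha'\rfloor+1$, so that $(1-\alpha')^j<\beta'$. By Lemma \ref{greedy}(iii), there is $F_0$ with $|F_0|\le j$ and $F_0+R(a',b')=G$.

Since $G$ is abelian, $\mu(T_xa\cap T_{g+y}b)>0$ if and only if $g\in x-y+R(a,b)$. Thus
\[
R(a',b')=P-P'+R(a,b).
\]
So $F=F_0+P-P'$ satisfies $F+R(a,b)=G$. By \eqref{mono},
\begin{align*}
\cov(A+B)\le(1+\delta)mj
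&\le(1+\delta)\left((1+D\delta)\frac{\log(1/\beta')}{\alpha}+\frac\delta\alpha\right)\\
&\le(1+\delta)(1+D\delta)\frac{\log(\alpha/\beta)}\alpha+\frac{C(s,\varepsilon)}\alpha .
\end{align*}
Finally $\lambda(\alpha)\le\alpha/(1-\delta)$, so the first term is at most $(1+\varepsilon)\Lambda(\alpha,\beta)$.
\end{proof}

\section{Proof of Theorem \ref{B}(ii)}

We take $B$ to be a single residue class and $A$ to be a random periodic set. The next lemma follows the method of \cite{N,BJR}. We give a proof because we need uniformity in $N$.

\begin{lemma}\label{random}
Let $1/\delta\ge2$ be an integer. If $n$ is sufficiently large in terms of $\delta$, then for every $N>n$ there is $S\subseteq\Z/N\Z$ with
\[
|S|\ge n,\qquad\cov(S)\ge(1-\delta)^3\frac{\log n}{\lambda(n/N)} .
\]
\end{lemma}

\begin{proof}
Put $m=\min(N,n/\delta)$ and $\theta=n/m\in[\delta,1)$, and let
\[
t=\frac{(1-\delta)\log m}{\lambda(\theta)},\qquad L=\frac{\log m}\delta\ge\max(t,1).
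\]
Let $I=\{0,\dots,m-1\}\subseteq\Z/N\Z$. Form $S\subseteq I$ by including each element independently with probability $\theta$. If the mean of a binomial distribution is an integer, then it is also a median \cite{KB}. So $|S|\ge n$ with probability at least $1/2$.

Consider pairs $(h,E)$ with $0\le h<m$, $E\subseteq I-I$ and $|E|\le2L$. There are at most $m(2m)^{2L}$ of them. Call such a pair \emph{admissible} if the set
\[
Y(h,E)=\{x\in\{0,\dots,h\}:|E\cap(x-I)|\le t\}
\]
has at least $\delta m$ elements.

Fix an admissible pair. Since $|E-E|\le4L^2$, we can greedily choose at least $\delta m/(4L^2)$ points $x\in Y(h,E)$ for which the sets $x-E$ are pairwise disjoint. For these points the events $x\notin E+S$ are independent. Each has probability at least $(1-\theta)^t=m^{\delta-1}$. Hence the probability that $\{0,\dots,h\}\subseteq E+S$ for some admissible pair is at most
\[
m(2m)^{2L}\exp\left(-\frac{\delta m^\delta}{4L^2}\right).
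\]
This is less than $1/2$ when $n$, and hence $m$, is large. Fix $S$ with $|S|\ge n$ for which no such inclusion holds.

Suppose that $F+S=\Z/N\Z$ and $|F|m/N\le(1-\delta)t$. The average of $|F\cap(x-I)|$ over all $x$ is $|F|m/N$. By Markov's inequality, the set
\[
Y=\{x:|F\cap(x-I)|\le t\}
\]
has at least $\delta N$ elements. So some translate of $I$ contains at least $\delta m$ points of $Y$. After translating $F$, we may assume that the first of these points is $0$ and the last is $h<m$.

Put $E=F\cap(\{0,\dots,h\}-I)$. Since $\{0,\dots,h\}-I=(-I)\cup(h-I)$ and $0,h\in Y$, we have $|E|\le2t$. For $0\le x\le h$ we have $E\cap(x-I)=F\cap(x-I)$. It follows that $(h,E)$ is admissible and that $\{0,\dots,h\}\subseteq E+S$. This contradicts the choice of $S$. Therefore
\[
\cov(S)>\frac{(1-\delta)tN}{m}\ge(1-\delta)^2\frac{\log n}{(m/N)\lambda(\theta)} .
\]
If $m=N$, the last denominator is $\lambda(n/N)$. Otherwise $\theta=\delta$, and the denominator is
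\[
\frac nN\cdot\frac{\lambda(\delta)}\delta\le\frac{\lambda(n/N)}{1-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
By \eqref{quot} it suffices to treat $\Z/N\Z$ with $N=\lfloor1/\beta\rfloor$. Fix $\delta$ as in Lemma \ref{random} with $(1-\delta)^3>1-\varepsilon$. Put $\rho=\alpha/\beta$, and let $\rho_0\ge16$ be large in terms of $\varepsilon$. If $\Lambda\le2$ or $\rho\le\rho_0$, then $\Lambda\le(\log\rho_0)/\alpha$, and the assertion is trivial with $C(\varepsilon)=\log\rho_0$.

Suppose that $\Lambda>2$ and $\rho>\rho_0$. Then $1-\alpha>\rho^{-1/2}$ and $\alpha N\ge\rho/2$, so
\[
(1-\alpha)N\ge\frac{\sqrt\rho}{2\alpha}\ge2 .
\]
Hence $n=\lceil\alpha N\rceil$ satisfies $\rho/2\le n<N$, and
\[
\lambda(n/N)-\lambda(\alpha)\le\frac1{(1-\alpha)N-1}\le\frac{4\alpha}{\sqrt\rho}\le\frac4{\sqrt\rho}\,\lambda(\alpha).
\]
Let $A$ be the set given by Lemma \ref{random}, and let $B=\{0\}$. Then $d(A)\ge\alpha$, $d(B)\ge\beta$, and
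\[
\cov(A+B)\ge(1-\delta)^3\frac{\log(\rho/2)}{(1+4/\sqrt\rho)\lambda(\alpha)}\ge(1-\varepsilon)\Lambda(\alpha,\beta),
\]
provided that $\rho_0$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{C}}

Given Proposition \ref{corr}, the rest of the argument is standard. It uses the classical splitting of a matrix coefficient into an almost periodic part and a null part, followed by the transfer argument of \cite[Lemma 5.4]{BBF}. Conant \cite{C} observes that the transfer works with nets, and reports related work of Griesmer on level sets of matrix coefficients.

Take $a,b$ from Proposition \ref{corr}. Put $R=R(a,b)$ and $c=\mu(a)\mu(b)/2>0$. Let $\mathcal H_0$ be the closed span of the finite-dimensional invariant subspaces of the complex space $L^2(\mu)$, and let $\mathcal H_1=\mathcal H_0^\perp$. Decomposing $1_a$ and $1_b$ accordingly gives
\[
\mu(a\cap gb)=\psi_0(g)+\psi_1(g),
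\]
where $\psi_i$ is a matrix coefficient of $\mathcal H_i$. The function $\psi_0$ is a uniform limit of matrix coefficients of finite-dimensional unitary representations. So $\psi_0=\Psi\circ\tau$ for a continuous function $\Psi$ on $bG$.

The space $\mathcal H_1\otimes\overline{\mathcal H_1}$ has no nonzero invariant vector. Such a vector would be a nonzero Hilbert--Schmidt operator $S$ on $\mathcal H_1$ commuting with $G$, and $S^*S$ would have a nonzero finite-dimensional invariant eigenspace. By \eqref{met}, therefore, $M|\psi_1|^2=0$. It follows that $T_0=\{g:|\psi_1(g)|<c\}$ has mean $1$, so it is thick. It also follows, using \eqref{mean}, that $M\psi_0=2c$. Hence the open set $O_0=\{\operatorname{Re}\Psi>c\}$ is nonempty, and
\[
R\supseteq\tau^{-1}(O_0)\cap T_0 .
\]

For each finite $H\subseteq G$ choose $t_H$ with $Ht_H\subseteq T_0$. Using $R\lhd AB$, choose $x_H$ with $(Ht_H\cap R)x_H\subseteq AB$. Let $z\in bG$ be a cluster point of the net $(\tau(x_H))_H$. By continuity of the group operations, there are a nonempty open set $O$ and a neighbourhood $V$ of $z$ with $OV^{-1}\subseteq O_0$. The sets $H$ with $\tau(x_H)\in V$ are cofinal, so
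\[
T=\bigcup\{Ht_Hx_H:\tau(x_H)\in V\}
\]
is thick.

Let $g\in\tau^{-1}(O)\cap T$, and write $g=ht_Hx_H$ with $h\in H$ and $\tau(x_H)\in V$. Then $\tau(ht_H)\in OV^{-1}\subseteq O_0$ and $ht_H\in T_0$. So $ht_H\in R$, and hence $g\in AB$. \qed

\end{document}
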